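# The Schmidt–White conjecture in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and White conjectured that, with eleven exceptions, the Gauss periods of $\mathbb F_{p^f}$ take exactly two rational values only in the subfield and semiprimitive cases. This would classify two-weight irreducible cyclic codes and cyclotomic strongly regular graphs. We prove the conjecture for all $p\ge\exp(K\log^2 f)$, where $K$ is an effective absolute constant. In particular, each degree $f$ has only finitely many exceptions, and they can be determined effectively. We also prove two finiteness theorems that hold across all characteristics, and give an application to three-valued Gauss periods. All results are unconditional.

## 1. Introduction

Let $p$ be a prime, $q=p^f$, and $N\ge2$ a divisor of $q-1$. Let $C$ be the subgroup of index $N$ in $\mathbb F_q^*=\langle\gamma\rangle$, and let $\psi$ be the canonical additive character. Put
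$$\eta(x)=\sum_{y\in C}\psi(xy),\qquad \eta_a=\eta(\gamma^a)\quad(a\in\mathbb Z/N).$$
The *Gauss periods* $\eta_a$ are all rational exactly when $N$ divides $(q-1)/(p-1)$. We then call $(p,f,N)$ *admissible*. In that case the periods are the nontrivial eigenvalues of the Cayley graph $\mathrm{Cay}(\mathbb F_q,C)$. The associated irreducible cyclic code has weights $(p-1)(|C|-\eta_a)/p$.

Two classical families of admissible triples have periods taking exactly two values:

* the *subfield* case, where $C\cup\{0\}$ is a subfield;
* the *semiprimitive* case, where $-1$ is a power of $p$ modulo $N$.

Call any other admissible triple with two-valued periods *exceptional*.

**Conjecture (Schmidt and White [SW]).** There are exactly eleven exceptional triples.

### Previous results

Schmidt and White gave a numerical criterion for the periods to be two-valued, and found their eleven examples by a search over $N\le10^5$. Assuming the generalized Riemann hypothesis, they proved the conjecture when $\langle p\rangle$ has index 2 in $(\mathbb Z/N)^*$. For prime $N$ and index 2, Aubry and Langevin [AL] removed this hypothesis, with at most one possible exception. Feng, Hollmann, Li and Xiang [FHLX] recently proved the conjecture for codes with a non-standard automorphism group, using the classification of finite simple groups. See [MWX] for a survey.

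To my knowledge, finiteness of the set of exceptions was not known for a general fixed degree $f$, nor for a general fixed index of $\langle p\rangle$.

### New results

Throughout, $K$ is a sufficiently large, effectively computable absolute constant.

**Theorem 1.** There is no exceptional triple with $p\ge\exp(K\log^2f)$.

There is no condition on $N$ or on the index of $\langle p\rangle$. So for each $f$ the conjecture reduces to a finite computation. Also, at most $\exp(O((\log\log Y)^2))$ fields of order at most $Y$ carry an exceptional example.

Theorem 1 follows from a structure theorem about all Gauss periods. For an admissible triple, the greatest common divisor of the differences $\eta_a-\eta_b$ is a power $t=p^\theta$ (Lemma 2.1). Put
$$w=f-2\theta,\qquad \Delta=\max_a\eta_a-\min_a\eta_a,\qquad N_0=\max_{e\ge1}\gcd(N,p^e+1).$$

**Theorem 2.** Let $(p,f,N)$ be admissible and not semiprimitive, and suppose that $\theta>f/3$. Then $w\ge1$ and
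$$\log(N/N_0)\ll w\,\log f\,\log\log q,$$
with an effective absolute constant. If also $p\ge\exp(K\log^2f)$, then $\Delta/t\ge p^{w/4}$.

The threshold $f/3$ is sharp: for $q=Q^3$ and $N=Q^2+Q+1$ we have $\theta=f/3$ and $\Delta=t$.

The next theorem places no restriction on $p$.

**Theorem 3.**

1. All but finitely many exceptional triples satisfy
$$f<79w^2<79(\log N/\log p)^2.$$
In particular, for each $\varepsilon>0$, only finitely many have $[(\mathbb Z/N)^*:\langle p\rangle]\le N^{1-\varepsilon}$.
2. For each $\varepsilon>0$, there are only finitely many exceptional triples in which each of the two values is taken by at least $\varepsilon N$ periods.

All eleven known examples satisfy the condition in part 2 with $\varepsilon=1/5$.

Feng, Momihara and Xiang [FMX, §4] proposed a counterpart of the conjecture for periods that take three values in arithmetic progression, one of them exactly once. They predict ten sporadic examples and one infinite family, in which $q=t^3$.

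**Theorem 4.** Let $(p,f,N)$ be admissible with $p\ge\exp(K\log^2f)$. If the periods take exactly three values, in arithmetic progression with difference $t$, then $t^3\le q$. If moreover one value is taken exactly once, then $t^3=q$. In particular, the conjecture of [FMX] holds in this range when $3\nmid f$.

The full Schmidt–White conjecture is not proved here. These theorems still allow infinitely many exceptions with $f\to\infty$ and $p$ small compared with $f$.

### Method

Stickelberger's theorem expresses $\theta$ in terms of the $N$ points $(jp^i/N)_{i<f}$ of an $f$-dimensional torus. In §3 we show that if $\theta>f/3$, then at most $N_0$ of these points lie very near the origin. In §§4–5 we show that small $w$ forces $\langle p\rangle\subset\mathbb Z/N$ to have small additive dimension, so that many of the points do lie near the origin. Comparing the two counts gives Theorem 2.

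We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\mathbb Z$. Implied constants are absolute and effective unless stated otherwise.

## 2. Periods and digit sums

The facts in this section are standard or close to those in [SW] and [FMX]. Fix an admissible triple.

For a multiplicative character $\chi$ with $\chi^N=1$, the Gauss sum is $G(\chi)=\sum_a\eta_a\chi(\gamma^a)$. It equals $-1$ if $\chi$ is trivial, and has absolute value $\sqrt q$ otherwise. Fix a $p$-adic valuation in which $p$ has valuation 1. By Stickelberger's theorem [BEW, Ch. 11], the valuations of the nontrivial $G(\chi)$ are the numbers
$$S(j)=\sum_{i=0}^{f-1}\Big\{\frac{jp^i}{N}\Big\},\qquad 0\ne j\in\mathbb Z/N.$$
These are integers because $N$ divides $\sum_{i<f}p^i$. They satisfy $S(j)+S(-j)=f$.

**Lemma 2.1.**

(a) The greatest common divisor of the differences of the periods is $p^\theta$, where $\theta=\min_{j\ne0}S(j)$. Hence $\max_{j\neq0}|S(j)-f/2|=w/2$.

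(b) $\Delta/t\ge p^{w/2}N_0/N$.

*Proof.* (a) The periods sum to $-1$, so they are not all equal. Let $g$ be the greatest common divisor of their differences. For $\chi\ne1$, the sum $G(\chi)=\sum_a(\eta_a-\eta_0)\chi(\gamma^a)$ is divisible by $g$. So $g^2\mid q$, and $g$ divides $p^{\min S}$. The reverse divisibility follows from $p\nmid N$ and
$$N(\eta_a-\eta_b)=\sum_{\chi\ne1}G(\chi)\big(\bar\chi(\gamma^a)-\bar\chi(\gamma^b)\big).$$

(b) We must show $(N/N_0)\Delta\ge\sqrt q$. If $N_0=1$, this follows from $|G(\chi)|\le N\Delta$ for $\chi\neq 1$.

Otherwise $(p,f,N_0)$ is admissible and semiprimitive. Its function $S$ is even, and therefore equals $f/2$ everywhere. By (a), two periods of order $N_0$ differ by at least $\sqrt q$. Each is a sum of $N/N_0$ periods of order $N$, which gives the claim. ∎

Part (b) is a form of the self-conjugacy argument of Mann and Turyn.

**Lemma 2.2.** Suppose that the periods take exactly two values, that $w\ge1$, and that we are not in the subfield case. Then $\theta>f/3$ and $p^w<N$. The rarer value is taken $(N-1)/m$ times, where $m\ge2$ is an integer, $m\equiv\pm p^\theta\pmod N$, and $m$ is not a power of $p$.

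*Proof.* Put $n=p^w=q/t^2$. Since $p\nmid N$, one of the two values is taken on a set $D$ whose size $\kappa$ is prime to $p$. Write $\eta_a=\alpha+T1_D(a)$, where $T=\pm t$. Summing over $a$ gives $T\kappa\equiv-1\pmod N$. Parseval's identity gives
$$\kappa(N-\kappa)=n(N-1).$$
Hence $N-\kappa=mn$ and $N-1=m\kappa$ for some positive integer $m$. It follows that $T\equiv m\pmod N$. Also $m\ge2$, since $n>1$. Eliminating $\kappa$ gives
$$N=\frac{nm^2-1}{m-1}=nm+n+\frac{n-1}{m-1}.$$
So $m-1$ divides $n-1$, and we get $m\le n$ and $N>3n$.

Suppose $\theta\le f/3$. Then $t\le n$, so $|T-m|\le2n<N$ and $T=m$. Thus $q=nm^2$ and $|C|=m-1=t-1$. This means $C=\mathbb F_t^*$, which is excluded. So $\theta>f/3$.

Suppose $m=p^k$. Then $k\mid w$, and $1/N=(m-1)/(m^d-1)$ with $d=2+w/k\ge3$. The base-$p$ expansion of this number has period $dk$, with digit sum $k(p-1)$ in each period. The digits are $p\{p^i/N\}-\{p^{i+1}/N\}$, so the mean of $\{p^i/N\}$ over a period is $1/d$. Thus $S(1)=f/d\le f/3$, a contradiction. ∎

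## 3. Few points near the origin

Put $\delta=1/(5f^4)$ and
$$\mathcal B=\{j\in\mathbb Z/N:\ \|jp^i/N\|\le\delta\text{ for all }i\}.$$

**Proposition 3.1.** If $\theta>f/3$, then $|\mathcal B|\le N_0$.

The proof uses the following construction. A *line* in $\mathbb Z/d$ is a coset of a subgroup of prime order.

**Lemma 3.2.** For every odd $e\ge1$ there is a function $v_e:\mathbb Z/e\to\mathbb Z$ with $1\le|v_e|\le e$ such that:

* the set $B_e=\{i:v_e(i)>0\}$ has at least $2e/3$ elements;
* $v_e$ sums to zero on every line;
* every line meets $B_e$ in an even number of points.

*Proof.* For $e=1$ there are no lines, and we take $v_1=1$.

Let $e>1$ have least prime factor $r$. For each prime power $\ell^a$ exactly dividing $e$, let $t_\ell(i)\in\{0,\dots,\ell-1\}$ be the coefficient of $\ell^{a-1}$ in the base-$\ell$ expansion of $i\bmod\ell^a$. On a line of size $\ell$, the digit $t_\ell$ takes each value once, and the digits $t_{\ell'}$ with $\ell'\ne\ell$ are constant. Define
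$$g(i)=\sum_{\ell\mid e}\min(t_\ell(i),r-1)\bmod r,\qquad
\omega_\ell(i)=\begin{cases}\ell-r+1,&t_\ell(i)<r-1,\\ 1,&t_\ell(i)\ge r-1,\end{cases}$$
and
$$v_e(i)=\prod_{\ell\mid e}\omega_\ell(i)\cdot\begin{cases}1,&g(i)\ne0,\\ 1-r,&g(i)=0.\end{cases}$$
Since $\omega_r=1$, we have $1\le|v_e|\le e$.

Consider a line of size $\ell$. On it, $g$ takes $r-1$ residues once each, at points with $\omega_\ell=\ell-r+1$. It takes the remaining residue $\ell-r+1$ times, at points with $\omega_\ell=1$. All $r$ residues therefore carry the same total weight, so $v_e$ sums to zero on the line.

Each residue occurs an odd number of times on the line, and $r-1$ is even. So the line meets $B_e$ in an even number of points. Finally, partitioning $\mathbb Z/e$ into lines of size $r$ gives $|B_e|=(1-1/r)e\ge2e/3$. ∎

*Proof of Proposition 3.1.* Index the coordinates of $\mathbb R^f$ by $\mathbb Z/f$, and let $(\sigma x)_i=x_{i+1}$. The lattice
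$$\Lambda=\mathbb Z^f+\mathbb Z\cdot(p^i/N)_{i}$$
is stable under $\sigma$. We have $\mathbb R^f=\bigoplus_{d\mid f}V_d$, where $V_d=\ker\Phi_d(\sigma)$ and $\Phi_d$ is the $d$th cyclotomic polynomial.

Call $d$ *visible* if some $x\in\Lambda$ with $|x|_\infty\le\delta$ has a nonzero component in $V_d$. The coordinate sum of such an $x$ is an integer of absolute value less than 1, so it is zero. Hence $d=1$ is not visible.

**Step 1. If $d$ is visible, every point of $V_d$ is within sup-distance $f^3\delta/2$ of $\Lambda$.**

The projection onto $V_d$ is $f^{-1}\sum_{i<f}r_d(i)\sigma^i$, where the Ramanujan sums $r_d(i)$ are integers of absolute value at most $f$. Apply $f$ times this projection to a vector witnessing that $d$ is visible. This gives a nonzero $y\in\Lambda\cap V_d$ with $|y|_\infty\le f^2\delta$.

Since $y$ is rational and $\Phi_d$ is irreducible, the vectors $y,\sigma y,\dots,\sigma^{\varphi(d)-1}y$ form a basis of $V_d$. Rounding coordinates in this basis proves the claim.

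**Step 2. A forbidden configuration.**

Put $\tau=1/(4f)$, and let $d,d'$ be visible, possibly equal. We claim that no $u\in V_d+V_{d'}+\mathbb Z^f$ satisfies
$$\|u_i\|\ge\tau\ \text{ for all }i,\qquad\sum_i\{u_i\}\le f/3.\tag{3.1}$$
Indeed, Step 1 would give $x\in\Lambda$ with $|x-u|_\infty\le1/(5f)<\tau$. Then $x\equiv(jp^i/N)_i\pmod{\mathbb Z^f}$ with $j\ne0$, and
$$S(j)=\sum_i\{x_i\}\le f/3+1/5.$$
As $S(j)$ is an integer, this forces $\theta\le f/3$, contrary to hypothesis.

**Step 3. A membership criterion.**

Let $d>1$ divide $f$. Suppose $u\in\mathbb R^f$ has period $d$, and its sum over each line of $\mathbb Z/d$ is an integer. We claim that $u\in V_d+\mathbb Z^f$.

The line sums are the coordinates of the vectors $P_\ell(\sigma)u$, where $P_\ell=(X^d-1)/(X^{d/\ell}-1)$ and $\ell$ runs over the primes dividing $d$. By the Rédei–de Bruijn theorem [dB], these polynomials generate the ideal $(\Phi_d)$ of $\mathbb Z[X]$. So $\Phi_d(\sigma)u\in\mathbb Z^f$.

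Let $y\in V_d$ agree with $u$ in the first $\varphi(d)$ coordinates. Since $\Phi_d$ is monic, induction along the coordinates gives $u-y\in\mathbb Z^f$.

**Step 4. No odd $d>1$ is visible.**

Put $u_i=\tau v_d(i)$. By Step 3, $u\in V_d+\mathbb Z^f$. We have $\tau\le|u_i|\le1/4$ and $\sum_iu_i=0$. So $\sum_i\{u_i\}$ equals the number of negative coordinates, which is at most $f/3$. Thus $u$ satisfies (3.1), and $d$ is not visible.

**Step 5. All visible $d$ have the same 2-adic valuation.**

Suppose that $d=2^ae$ and $d'=2^be'$ are visible, with $e,e'$ odd and $a>b\ge1$. Choose $s:\mathbb Z/2^b\to\{\pm1\}$ with $s(i+2^{b-1})=-s(i)$. Define
$$y_i=\tfrac12\,1_{B_{e'}}(i)-\tau v_{e'}(i),\qquad
z_i=\begin{cases}\tfrac12,&s(i)=-1\text{ and }i\in B_e,\\0,&\text{otherwise,}\end{cases}$$
and put $u_i=s(i)y_i+z_i$. Since $B_{e'}$ is the set where $v_{e'}>0$, we have $\tau\le y_i\le\frac12-\tau$ for all $i$.

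The vector $(s(i)y_i)_i$ has period $d'$. It sums to zero on lines of size 2 in $\mathbb Z/d'$. On a line of odd size, $s$ is constant, and the sum is an integer by Lemma 3.2.

The vector $z$ has period $d$. Since $a>b$, it is constant on lines of size 2 in $\mathbb Z/d$, so those line sums are 0 or 1. Its sums on lines of odd size are integers by Lemma 3.2. Step 3 now gives $u\in V_d+V_{d'}+\mathbb Z^f$.

The fractional parts of $u$ are
$$\{u_i\}=\begin{cases}y_i,&s(i)=1,\\ \frac12-y_i,&s(i)=-1,\ i\in B_e,\\ 1-y_i,&s(i)=-1,\ i\notin B_e.\end{cases}$$
So $\|u_i\|\ge\tau$ for all $i$. Let $f'$ be the odd part of $f$. On each residue class modulo $f'$, both $y_i$ and $1_{B_e}(i)$ are constant, while $s$ takes each sign equally often. Therefore
$$\sum_i\{u_i\}=\frac f2\Big(1-\frac{|B_e|}{2e}\Big)\le\frac f3.$$
This contradicts Step 2.

**Conclusion.** If no $d$ is visible, then $\mathcal B=\{0\}$. Otherwise all visible $d$ have the same 2-adic valuation $a\ge1$. Put $k=2^{a-1}f'$. Then $\Phi_d$ divides $X^k+1$ for every visible $d$.

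Each $j\in\mathcal B$ is represented by some $x\in\Lambda$ with $|x|_\infty\le\delta$, and this $x$ satisfies $(\sigma^k+1)x=0$. Hence $(p^k+1)j\equiv0\pmod N$. So $|\mathcal B|\le\gcd(N,p^k+1)\le N_0$. ∎

## 4. Fourier coefficients of the digit sum

In this section the triple is admissible and not semiprimitive. Let $H=\langle p\rangle\le(\mathbb Z/N)^*$ and $h=|H|$. Thus $h\mid f$ and $-1\notin H$.

Let $((x))=\{x\}-\frac12$ for $x\notin\mathbb Z$, and $((x))=0$ for $x\in\mathbb Z$. Define
$$F(j)=\sum_{u\in H}((uj/N)).$$
For $j\ne0$ we have $F(j)=(h/f)(S(j)-f/2)$. So $|F|\le wh/(2f)\le w/2$.

Write $\mathbb E_j$ for the average over $\mathbb Z/N$, and $\widehat F(s)=\mathbb E_jF(j)e^{-2\pi isj/N}$. The classical finite Fourier expansion of the sawtooth function gives $\widehat F(s)=ic(s)/(2\pi)$, where $c(0)=0$ and
$$c(s)=\frac\pi N\sum_{u\in H}\cot\frac{\pi su}N\qquad(s\ne0).$$
The function $c$ is odd and $H$-invariant. Parseval's identity and the bound $|\cot x|\le1/|x|$ for $|x|\le\pi/2$ give
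$$\sum_sc(s)^2\le\frac{\pi^2w^2h}f,\qquad\sum_s|c(s)|\ll h\log N.\tag{4.1}$$
For a unit $s$, the function $|c|$ is constant on the $2h$ elements of $\pm sH$. So
$$f\,c(s)^2\le\pi^2w^2/2\qquad(s\in(\mathbb Z/N)^*).\tag{4.2}$$
Let $[x]$ denote the representative of $x\bmod N$ in $(-N/2,N/2]$. Since $|\cot x-1/x|\le2/\pi$ for $0<|x|\le\pi/2$,
$$\Big|c(s)-\sum_{u\in H}\frac1{[su]}\Big|\le\frac{2h}N\qquad(s\ne0).\tag{4.3}$$

**Lemma 4.1.** We have $w\ge1$. Moreover $f\ll_\varepsilon w^2N^\varepsilon$ for every $\varepsilon>0$, with a possibly ineffective constant.

*Proof.* There are $\varphi(N)/(2h)$ odd Dirichlet characters $\chi$ modulo $N$ that are trivial on $H$. For each of them, the formula $L(1,\chi)=\frac\pi{2N}\sum_{a=1}^{N-1}\chi(a)\cot(\pi a/N)$ gives
$$\sum_s\chi(s)c(s)=2hL(1,\chi).$$
Parseval's identity on $(\mathbb Z/N)^*$ and (4.1) yield
$$2f\min_\chi|L(1,\chi)|^2\le\pi^2w^2.$$
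The first claim follows from $L(1,\chi)\ne0$. The second follows from Siegel's bound $|L(1,\chi)|\gg_\varepsilon N^{-\varepsilon}$. ∎

The second claim is used only for Theorem 3. The first shows that Lemma 2.2 applies to every exceptional triple.

**Lemma 4.2.** If $N\ge10^4h^3$, then $f\ll w^2\log^2(2h)$.

*Proof.* Put $z=100h^2$ and
$$\Sigma=\sum_{\substack{1\le a\le z\\(a,N)=1}}\frac{\mu(a)}a\,c(a^{-1}),$$
where $\mu$ is the Möbius function and $a^{-1}$ is the inverse modulo $N$. By (4.3), $\Sigma$ differs by at most $2hz/N$ from
$$\sum_{u\in H}\ \sum_{\substack{1\le a\le z\\(a,N)=1}}\frac{\mu(a)}{a\,[a^{-1}u]}.$$
Each denominator is congruent to $u$ modulo $N$. Those different from $[u]$ have absolute value at least $N/2$, so their terms contribute at most $2hz/N$ in total.

The denominator equals $[u]$ exactly when $a$ divides $[u]$. For a given $u$, these terms sum to
$$\frac1{[u]}\sum_{a\mid[u],\ a\le z}\mu(a).$$
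This is 1 for $u=1$, and it is 0 if $1<|[u]|\le z$. If $|[u]|>z$, its absolute value is at most $2/\sqrt z$. The case $u=-1$ does not occur. Hence
$$\Sigma\ge1-\frac{2h}{\sqrt z}-\frac{4hz}N>\frac12.$$
So some unit $s$ has $|c(s)|\gg1/\log(2h)$. Now apply (4.2). ∎

**Lemma 4.3.** If $N\ge10^4h^3$, then at least one of the following holds.

(a) $c(1)\ge1/4$.

(b) There are integers $a,b$ with residues in $H$ and $|a|,|b|\le10h$ such that $p,a,b$ are multiplicatively independent.

*Proof.* Let $A$ be the set of integers of absolute value at most $10h$ whose residues lie in $H$. Let $\Gamma\le\mathbb Q^*$ be generated by $p$ and $A$. Reduction modulo $N$ maps $\Gamma$ into $H$. So $-1\notin\Gamma$, and $\Gamma$ is free abelian. If its rank is at least 3, then (b) holds.

Otherwise $\Gamma=\langle p\rangle\times\Gamma'$, where $\Gamma'$ consists of the elements of $p$-adic valuation zero and is cyclic. If $\Gamma'$ contains no integer except 1, then $A$ consists of powers of $p$, and $\sum_{a\in A}1/a\ge1$.

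In the remaining case $\Gamma'$ is generated by an integer $g$ with $|g|\ge2$, and
$$A=\{p^ig^k:\ i,k\ge0,\ |p^ig^k|\le10h\}.$$
Every nonempty initial partial sum of $\sum_{k\ge0}g^{-k}$ is at least $1/2$. So $\sum_{a\in A}1/a\ge1/2$.

In both cases (4.3) gives $c(1)\ge\frac12-\frac1{10}-\frac{2h}N\ge\frac14$. ∎

Finally, suppose $a_1,\dots,a_r$ are multiplicatively independent integers with residues in $H$. The products $\prod a_i^{k_i}$ with $k_i\ge0$ and $|a_i|^{k_i}<(N/2)^{1/r}$ are distinct modulo $N$. Therefore
$$h\ge\prod_{i=1}^r\frac{\log(N/2)}{r\log|a_i|}.\tag{4.4}$$

## 5. Proofs of Theorems 1 and 2

A set $E\subset\mathbb Z/N$ is *dissociated* if $\sum_{s\in E}\epsilon_ss=0$ with $\epsilon_s\in\{0,\pm1\}$ forces all $\epsilon_s=0$. The next lemma uses Méla's idea [M] of isolating the linear term of a Riesz product at logarithmic cost.

**Lemma 5.1.** Let $E\subset\mathbb Z/N$ be dissociated. Let $F:\mathbb Z/N\to\mathbb R$ be any function with $|F|\le W$ and $\sum_s|\widehat F(s)|\le A$, where $A\ge2$. Then
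$$\Big|\sum_{s\in E}\mathbb E_jF(j)\sin\frac{2\pi sj}N\Big|\le2(W+1)\lceil\log_2A\rceil.$$

*Proof.* For $-1\le\rho\le1$, the function
$$R_\rho(j)=\prod_{s\in E}\big(1+\rho\sin(2\pi sj/N)\big)$$
is nonnegative, and it has mean 1 because $E$ is dissociated. So the polynomial $P(\rho)=\mathbb E_jF(j)R_\rho(j)=\sum_ra_r\rho^r$ satisfies $|P|\le W$ on $[-1,1]$. We must bound $|a_1|$.

Expanding the product into exponentials gives
$$\sum_r|a_r|\le\sum_\xi|\widehat F(\xi)|\sum_{\substack{\epsilon\in\{0,\pm1\}^E\\ \sum\epsilon_ss=-\xi}}2^{-\sum|\epsilon_s|}.$$
The inner sum is a Fourier coefficient of $\prod_{s\in E}(1+\cos(2\pi sj/N))$. This function is nonnegative with mean 1, so the inner sum is at most 1. Thus $\sum_r|a_r|\le A$.

Let $L=\lceil\log_2A\rceil$, and let $Q$ be the truncation of $P$ to degree $L$. On $[-\frac12,\frac12]$ we have $|Q|\le W+2^{-L}A\le W+1$. Bernstein's inequality on this interval gives $|a_1|=|Q'(0)|\le2L(W+1)$. ∎

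*Proof of Theorem 2.* By Lemma 4.1, $w\ge1$. Thus $f\ge3$ and $\log\log q\gg\log f$. If $N<10^4h^3$, then $\log N\ll\log f$, and the first inequality holds. So assume $N\ge10^4h^3$.

Suppose alternative (b) of Lemma 4.3 holds. Applying (4.4) to $a,b$ and then using Lemma 4.2, we get
$$(\log N)^2\ll h\log^2(2h)\ll w^2\log^4f.$$
Again the first inequality holds.

So we may assume $c(1)\ge1/4$. Let $E$ be a maximal dissociated subset of $H$. For the function $F$ of §4 and every $s\in H$,
$$\mathbb E_jF(j)\sin(2\pi sj/N)=-c(1)/(2\pi).$$
By (4.1), Lemma 5.1 applies with $W=w/2$ and some $A\ll f\log q$. It gives
$$|E|\ll w\log\log q.\tag{5.1}$$

Put $M=5f^5$, and divide $(\mathbb R/\mathbb Z)^E$ into $M^{|E|}$ boxes of side $1/M$. Some box contains $(sj/N)_{s\in E}$ for at least $NM^{-|E|}$ values of $j$. Subtracting one of these values from each of them, we obtain at least $NM^{-|E|}$ residues $j$ with $\|sj/N\|\le1/M$ for all $s\in E$.

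By maximality, each element of $H$ is a combination of elements of $E$ with coefficients $0,\pm1$. Since $|E|/M\le\delta$, all these residues lie in $\mathcal B$. Proposition 3.1 now gives
$$N/N_0\le(5f^5)^{|E|}.$$
Together with (5.1), this proves the first inequality.

For the second, Lemma 2.1(b) gives, with an absolute constant $K_1$,
$$\log(\Delta/t)\ge w\Big(\tfrac12\log p-K_1\log f\,(\log f+\log\log p)\Big).$$
Suppose $\log p\ge K\log^2f$. Since $\log\log p\le\sqrt{\log p}$, the subtracted term is at most $K_1(K^{-1}+K^{-1/2})\log p$. This is at most $\frac14\log p$ when $K$ is large enough. ∎

*Proof of Theorem 1.* An exceptional triple has $w\ge1$ by Lemma 4.1, and $\theta>f/3$ by Lemma 2.2. Its periods take two values, so $\Delta=t$. By Theorem 2, this is impossible when $p\ge\exp(K\log^2f)$. ∎

## 6. Proof of Theorem 3

In this section constants need not be effective. An exceptional triple has $p^w<N$ and $f\ll w^2N$, by Lemmas 2.2 and 4.1. So each $N$ occurs in only finitely many exceptional triples, and we may assume that $N$ is large.

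**Part 1.** Since $w<\log N/\log p$, Lemma 4.1 gives $h\le f\ll N^{1/4}$. Thus $N\ge10^4h^3$ for large $N$. Lemma 4.2 then gives $\log f\ll\log\log N$, and hence
$$h\ll\Big(\frac{\log N}{\log p}\Big)^2(\log\log N)^2.$$
If alternative (b) of Lemma 4.3 held, then (4.4) applied to $p,a,b$ would give
$$h\gg\frac{(\log N)^3}{\log p\,(\log\log N)^2}.$$
These bounds are incompatible for large $N$. So $c(1)\ge1/4$, and (4.2) gives $f\le8\pi^2w^2<79w^2$.

It follows that the index $\varphi(N)/h$ is $\gg\varphi(N)/(\log N)^2$. This exceeds $N^{1-\varepsilon}$ for large $N$.

**Part 2.** We use the following theorem of Corvaja and Zannier [CZ, Corollary 1 and (1.3)]. Here $\mathrm{Ht}(a/b)=\max(|a|,|b|)$ for coprime integers $a,b$.

> Let $\Gamma\le\mathbb Q^*$ be finitely generated, and let $\epsilon>0$. For all but finitely many multiplicatively independent pairs $u,v\in\Gamma$, the greatest common divisor of the numerators of $u-1$ and $v-1$ is at most $\max(\mathrm{Ht}(u),\mathrm{Ht}(v))^\epsilon$.

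Under the hypothesis of part 2, the integer $m$ of Lemma 2.2 is at most $1/\varepsilon$. So we may fix $m$. By that lemma, one of $g=\pm m$ has its residue in $H$, and $p,g$ are multiplicatively independent. Part 1 and (4.4) give
$$\frac{(\log(N/2))^2}{4\log p\,\log m}\le h\le79\Big(\frac{\log N}{\log p}\Big)^2.$$
Thus $\log p\ll\log m$. We may therefore fix $p$ and $g$ as well, and let constants depend on them.

The lattice
$$\{(a,b)\in\mathbb Z^2:\ p^ag^b\equiv1\pmod N\}$$
has index $h\ll(\log N)^2$ in $\mathbb Z^2$. For a nonzero vector $(a,b)$ in it, the numerator of $p^ag^b-1$ is a nonzero multiple of $N$. So every nonzero vector has length $\gg\log N$. By Minkowski's second theorem, the lattice contains two linearly independent vectors of length $\ll h/\log N\ll\log N$.

These vectors give multiplicatively independent $u,v\in\langle p,g\rangle$ of height at most $N^A$, where $A$ depends only on $p$ and $g$. The numerators of $u-1$ and $v-1$ are both divisible by $N$. By the quoted theorem with $\epsilon=1/(2A)$, the pair $(u,v)$ lies in a finite set. Hence $N$ is bounded. ∎

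## 7. Proof of Theorem 4

The common difference of the progression is the greatest common divisor $t=p^\theta$, and $\Delta=2t$. The triple is not semiprimitive, since semiprimitive periods take two values. We have $f\ge2$, so $p>16$ when $K$ is large. Theorem 2 therefore forces $\theta\le f/3$, that is, $t^3\le q$.

Now suppose that one value is taken only by $\eta_a$. Let $P\in\mathbb Z[X]$ be the monic quadratic whose roots are the other two values. For $x\ne0$,
$$P(\eta(x))=bt^2\,1_{\gamma^aC}(x),$$
where $b=2$ if $\eta_a$ is an extreme value and $b=-1$ if it is the middle value.

The function $x\mapsto P(\eta(x))$ on $\mathbb F_q$ is an integer combination of the characters $x\mapsto\psi(xy)$. Fourier inversion therefore gives
$$P(|C|)+bt^2\,\eta(-\gamma^ay)\equiv0\pmod q\qquad\text{for all }y\in\mathbb F_q.$$
Taking differences over nonzero $y$ and using Lemma 2.1(a), we obtain $q\mid bt^3$. As $p$ is odd, $q\mid t^3$. Hence $q=t^3$. ∎
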